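\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[teor]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\psl}{\textup{PSL}}
\newcommand{\vol}{\textup{Vol}}
\newcommand{\hol}{\textup{hol}}
\newcommand{\Ad}{\textup{Ad}}
\newcommand{\Hb}{\textup{H}_b}

\begin{document}

\title[Maximal cocycles of arbitrary $3$-manifold groups]{The Borel invariant and maximal cocycles of arbitrary $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Borel invariant of measurable $\psl(n,\bbC)$-cocycles for every compact oriented $3$-manifold with empty or toral boundary. Its values on ergodic cocycles fill an interval whose length is proportional to the simplicial volume. The interval is closed exactly when no two hyperbolic pieces are adjacent. We also determine which manifolds have a finite cover with a maximal representation. For prime manifolds, maximal cocycles over mixing actions are trivializable, while over general ergodic actions this rigidity is special to the hyperbolic case.
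\end{abstract}

\maketitle

\section{Introduction}

By Mostow rigidity, the geometry of a finite volume hyperbolic $3$-manifold $M$ is encoded in its fundamental group $\Gamma$. One can express this by attaching a volume to every representation of $\Gamma$ and proving that only the holonomy maximizes it. Bucher, Burger and Iozzi \cite{BBI18} did so for representations into $\psl(n,\bbC)$ by means of the \emph{Borel invariant}. Savini \cite{Sav19} extended their theorem to measurable cocycles $\sigma:\Gamma\times X\to\psl(n,\bbC)$ over probability preserving actions (see also \cite{MS19}). He proved that $|\beta_n(\sigma)|\leq\binom{n+1}{3}\vol(M)$, and that equality forces $\sigma$ to be cohomologous to the irreducible representation $\pi_n$ composed with the holonomy, or to its complex conjugate. This leaves open which values below the bound occur, and what remains true when $M$ is not hyperbolic.

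For non-hyperbolic manifolds the earlier work concerns representations. The volume of a representation into $\psl(2,\bbC)$ is bounded in terms of the simplicial volume \cite{Rez96}. Derbez, Liu and Wang \cite{DW11,DLW15} found closed manifolds of positive simplicial volume all of whose representations have volume zero, and showed that positive volume appears in a finite cover. Kalfagianni, Marasinghe and Wong \cite{KMW26} proved that the bound is never attained on the union of a torus knot exterior and a hyperbolic knot exterior.

In this paper we answer both questions. Throughout, a \emph{$3$-manifold} is compact, connected and oriented, with empty or toral boundary, and $n\geq 2$. Let $V(M)$ be the total volume of the hyperbolic pieces in the geometric decompositions of the prime summands of $M$. It equals $\nu_3\|M,\partial M\|$, where $\nu_3$ is the volume of the regular ideal tetrahedron \cite{Gro82,Som81}. Across each boundary torus of a piece there is either a \emph{neighbour}, possibly the piece itself, or a component of $\partial M$ (see Section \ref{sec:geometric}). We consider two conditions.
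\begin{itemize}
\item[(H)] No hyperbolic piece has a hyperbolic neighbour.
\item[(S)] No Seifert piece has a hyperbolic neighbour across every one of its boundary tori.
\end{itemize}

\begin{teor}\label{teor:main}
Let $M$ be a $3$-manifold with $V(M)>0$ and let $\Gamma=\pi_1M$.
\begin{enumerate}
\item Every measurable cocycle $\sigma:\Gamma\times X\to\psl(n,\bbC)$ satisfies
$$
|\beta_n(\sigma)|\leq\binom{n+1}{3}V(M) \ .
$$
Equality holds if and only if $\sigma$ or $\overline{\sigma}$ restricts, on every hyperbolic piece $P$, to a cocycle cohomologous to $\pi_n\circ\hol_P$.
\item The set of Borel invariants of cocycles over essentially free ergodic $\Gamma$-spaces is the whole interval with endpoints $\pm\binom{n+1}{3}V(M)$. This interval is closed if \textup{(H)} holds, and open otherwise.
\end{enumerate}
\end{teor}

For hyperbolic $M$, part (1) is Savini's theorem. We use that theorem as an input, and part (1) follows from it by additivity. The substance lies in part (2). It adds to Savini's theorem already for closed hyperbolic manifolds, whose representations have only finitely many Borel invariants.

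A cocycle attaining the bound is called \emph{maximal}. For representations there is exactly one further obstruction, up to finite covers.

\begin{teor}\label{teor:virtual}
For a $3$-manifold $M$ with $V(M)>0$ the following are equivalent.
\begin{enumerate}
\item Some finite cover of $M$ has a maximal representation into $\psl(n,\bbC)$.
\item There is a maximal cocycle over a finite $\pi_1M$-space.
\item Conditions \textup{(H)} and \textup{(S)} hold.
\end{enumerate}
\end{teor}

In particular there are closed irreducible non-hyperbolic manifolds $M$ with a representation of volume $\nu_3\|M\|>0$. In the other direction, the manifolds of \cite{KMW26} mentioned above have no maximal representation in any finite cover, and yet they have maximal cocycles.

Savini's rigidity says in particular that a maximal cocycle is \emph{trivializable}, that is, cohomologous to a representation. Our last result shows how far this extends.

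\begin{teor}\label{teor:rigidity}
Let $M$ be a prime $3$-manifold with $V(M)>0$.
\begin{enumerate}
\item Every maximal cocycle over a mixing $\pi_1M$-space is trivializable.
\item If $M$ is not hyperbolic and has a maximal cocycle, then it has one over an essentially free ergodic space which is not trivializable.
\end{enumerate}
\end{teor}

The proofs come down to matching cocycles along the cutting tori. To realize the interior of the interval we deform the hyperbolic pieces. Since unitary characters become coboundaries over a compact extension, only the moduli of the peripheral eigenvalues have to agree. To reach the endpoints we cannot deform, and the cusp shapes around a Seifert piece must then add up to zero. Representations can satisfy this constraint only by passing the excess to another Seifert piece or to the boundary. Cocycles can escape it altogether, because a constant function on a free $\bbZ^2$-space is the curl of a measurable, non-integrable vector field.

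Several ingredients come from earlier work. Additivity of volume for representations appears in \cite{DLW15}, and filling Seifert pieces with representations that kill the fibre appears in \cite{DW11,DLW15}. The use of the centralizer of the fibre as an obstruction is in \cite{KMW26} for $n=2$. The statement about curls is an instance of the vanishing of higher cohomology for hyperfinite relations \cite{FM77}. The proof of Theorem \ref{teor:rigidity}(1) adapts Popa's method of propagating constancy along weakly mixing subgroups \cite{Pop07}.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the background. In Section \ref{sec:invariant} we prove additivity and the inequality, and we explain how to glue cocycles. Section \ref{sec:values} realizes all values in the open interval. In Section \ref{sec:existence} we decide when maximal cocycles and maximal representations exist, which completes Theorems \ref{teor:main} and \ref{teor:virtual}. Section \ref{sec:rigidity} contains the proof of Theorem \ref{teor:rigidity}.

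\section{Preliminary definitions}\label{sec:prelim}

\subsection{Measurable cocycles}

Let $\Gamma$ be a countable group. A \emph{$\Gamma$-space} is a standard Borel probability space $(X,\mu)$ with a measure preserving action, not necessarily free. Identities between measurable maps are understood almost everywhere. A \emph{cocycle} over $X$ with values in a group $H$ is a measurable map $\sigma:\Gamma\times X\to H$ such that
$$
\sigma(\gamma\gamma',x)=\sigma(\gamma,\gamma'x)\sigma(\gamma',x) \ .
$$
For measurable $f:X\to H$, the cocycle $\sigma^f(\gamma,x)=f(\gamma x)^{-1}\sigma(\gamma,x)f(x)$ is said to be \emph{cohomologous} to $\sigma$. Representations are the cocycles that do not depend on $x$. Along an equivariant measure preserving map $X'\to X$, a cocycle over $X$ \emph{lifts} to $X'$.

Let $\pi_n:\psl(2,\bbC)\to\psl(n,\bbC)$ be the irreducible representation. We write $\mathrm{U}(t)$ and $\Delta(w)$ for the M\"obius maps $z\mapsto z+t$ and $z\mapsto wz$. Then $\pi_n(\mathrm{U}(t))=\exp(tE)$, where $E$ is a regular nilpotent matrix. The centralizer of $\exp E$ in $\psl(n,\bbC)$ consists of the classes of invertible polynomials in $E$, so it is abelian and unipotent. We denote by $g_u$ the unipotent part of an element $g$.

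\begin{lem}\label{lem:recurrence}
Let $\theta$ be an automorphism of $(X,\mu)$, let $g,g'\in\psl(n,\bbC)$, and let $f:X\to\psl(n,\bbC)$ be measurable with $f(\theta x)=g'f(x)g^{-1}$.
\begin{enumerate}
\item We have $g'_u=f(x)g_uf(x)^{-1}$.
\item If $g=g'$ is the image under $\pi_n$ of a loxodromic element, then $f(x)$ commutes with $g$.
\item If $\theta$ is weakly mixing, then $f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $\psl(n,\bbC)$ in $\textup{End}(\mathfrak{sl}_n)$ by $\Ad$. Then $f(\theta^kx)=L^kf(x)$ for the linear map $L(v)=\Ad(g')\,v\,\Ad(g)^{-1}$. By Poincar\'e recurrence, $f(x)$ is almost surely a recurrent vector of $L$. The Jordan form shows that such a vector is a sum of eigenvectors with eigenvalues of modulus one. It is therefore fixed by the unipotent part of $L$, which gives (1). In case (2) the eigenvalues of $L$ are integer powers of a number of modulus different from one, so $Lf(x)=f(x)$. In case (3) the coordinates of $f$ in a basis of eigenvectors are eigenfunctions of $\theta$, hence constant.
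\end{proof}

For a homomorphism $\omega:\bbZ^2\to\bbC$ we put $e_\omega(a)=\exp(\omega(a)E)$.

\begin{lem}\label{lem:unipotent}
Let $\omega:\bbZ^2\to\bbC$ be a nonzero homomorphism.
\begin{enumerate}
\item A representation which is cohomologous to $e_\omega$ over some $\bbZ^2$-space is conjugate to $e_\omega$.
\item The representation $e_{\omega'}$ is conjugate to $e_\omega$ if and only if $\omega'\in\bbC^*\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be as in (1). By Lemma \ref{lem:recurrence}(1) there is $g$ with $\rho(a)_u=ge_\omega(a)g^{-1}$ for all $a$. One of these elements is a regular unipotent. The semisimple part of every $\rho(a)$ commutes with it, and so is trivial.

For (2), conjugacy by $g$ means that $\omega(a)\Ad(g)E=\omega'(a)E$ for all $a$, which forces $\omega'\in\bbC^*\omega$. Conversely $\pi_n(\Delta(w))$ conjugates $e_\omega$ to $e_{w\omega}$.
\end{proof}

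\subsection{The Borel invariant}

Let $\beta_b(n)\in\textup{H}^3_{cb}(\psl(n,\bbC);\bbR)$ be the bounded Borel class. The class $\beta_b(2)$ is the volume class. It changes sign under complex conjugation, as does $\beta_b(n)$, and $\pi_n^*\beta_b(n)=\binom{n+1}{3}\beta_b(2)$ \cite[Theorem 2]{BBI18}.

Suppose that $\psi$ is a continuous bounded invariant cocycle representing $\beta_b(n)$. Following \cite[Section 3]{Sav19}, a cocycle $\sigma:\Gamma\times X\to\psl(n,\bbC)$ defines a class $\sigma^*\beta_b(n)\in\Hb^3(\Gamma;\bbR)$, represented by
\begin{equation}\label{eq:pullback}
(\gamma_0,\ldots,\gamma_3)\mapsto\int_X\psi\big(\sigma(\gamma_0^{-1},x)^{-1},\ldots,\sigma(\gamma_3^{-1},x)^{-1}\big)\,d\mu(x) \ .
\end{equation}
The formula commutes with restriction to subgroups, is unchanged by lifting, and is affine under disjoint unions of $\Gamma$-spaces. The class depends only on the cohomology class of $\sigma$.

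Let $W$ be a compact connected oriented $3$-dimensional manifold whose boundary components are tori or spheres. The bounded cohomology of $\partial W$ vanishes in positive degrees, so $\Hb^3(W,\partial W)\cong\Hb^3(W)\cong\Hb^3(\pi_1W)$ \cite{Gro82,BBF14}. For $\alpha\in\Hb^3(\pi_1W)$ we write $\langle\alpha,W\rangle$ for the value of the corresponding relative class on $[W,\partial W]$. It is zero when $\|W,\partial W\|=0$.

\begin{deft}
The \emph{Borel invariant} of a cocycle $\sigma$ of $\pi_1W$ is
$$
\beta_n(\sigma)=\beta_n(W,\sigma):=\langle\sigma^*\beta_b(n),W\rangle \ .
$$
\end{deft}

Thus $\beta_n(\overline\sigma)=-\beta_n(\sigma)$, and $\beta_n(\pi_n\circ\sigma)=\binom{n+1}{3}\beta_2(\sigma)$ for cocycles into $\psl(2,\bbC)$. If the interior of $P$ is hyperbolic of finite volume, $\hol_P$ denotes the holonomy of an orientation preserving developing map.

\begin{teor}[{\cite[Theorem 1.1]{Sav19}}]\label{teor:savini}
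Let $P$ be hyperbolic of finite volume. Every cocycle $\sigma:\pi_1P\times X\to\psl(n,\bbC)$ satisfies $|\beta_n(\sigma)|\leq\binom{n+1}{3}\vol(P)$. Moreover $\beta_n(\sigma)=\binom{n+1}{3}\vol(P)$ if and only if $\sigma$ is cohomologous to $\pi_n\circ\hol_P$.
\end{teor}

In \cite{Sav19} the action is essentially free. To remove this assumption, lift $\sigma$ to $X\times B$, where $B$ is a Bernoulli shift. In the case of equality we get $f:X\times B\to\psl(n,\bbC)$ with $\sigma^f=\pi_n\circ\hol_P$. Apply Lemma \ref{lem:recurrence}(2) to $f(x,b)^{-1}f(x,b')$ on $X\times B\times B$. This element commutes with the images of all loxodromic elements, hence with $\pi_n(\psl(2,\bbC))$, and so it is trivial. Therefore $f$ depends only on $x$.

\subsection{The geometric decomposition}\label{sec:geometric}

We refer to \cite[Chapter 1]{AFW15} for the following facts. A prime $3$-manifold $N$ has zero simplicial volume, or is hyperbolic, or is \emph{mixed}. A mixed manifold is cut by a canonical nonempty family of $\pi_1$-injective tori and one-sided Klein bottles into \emph{pieces}. Each piece is hyperbolic, or Seifert fibred over an orbifold of negative Euler characteristic, and at least one is hyperbolic. On a torus between two Seifert pieces the two fibres are not isotopic. The decomposition lifts to that of any finite cover.

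The \emph{pieces} of an arbitrary $3$-manifold are its hyperbolic prime summands together with the pieces of its mixed summands. Let $T$ be a boundary torus of a piece $P$. If $T$ maps to a cutting torus, the \emph{neighbour} of $P$ across $T$ is the piece on the other side. If $T$ doubly covers a cutting Klein bottle, the neighbour is $P$. If $T\subset\partial M$, there is no neighbour. Each of (H) and (S) holds for a mixed manifold if and only if it holds for any given finite cover.

Call a mixed manifold \emph{good} if it has no cutting Klein bottle and each Seifert piece is a product $F\times S^1$ with $F$ of positive genus. Finite covers of good manifolds are good. For such a piece $S$ we fix a presentation
\begin{equation}\label{eq:presentation}
\pi_1S=\Big\langle a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_r,h \ \Big| \ h \text{ central}, \ \textstyle\prod_i[a_i,b_i]=c_1\cdots c_r\Big\rangle \ .
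\end{equation}
The boundary torus $T_j$ has basis $(c_j,h)$, and these bases orient $\partial S$ coherently. The next lemma is standard (compare \cite[Section 2]{DLW15}).

\begin{lem}\label{lem:good}
Every mixed manifold has a good finite cover.
\end{lem}

\begin{proof}
The fundamental group is residually finite \cite{Hem87,AFW15}. We take a normal subgroup $\Gamma'$ of finite index avoiding the following finitely many nontrivial elements.

For a cutting Klein bottle with group $\langle a,b\mid aba^{-1}=b^{-1}\rangle$, avoid $b^2$. Then no element of $\Gamma'$ conjugates $b$ to $b^{-1}$, so the Klein bottle lifts to tori. For a Seifert piece $S$ with fibre $h$, avoid $h^2$. Then $\Gamma'\cap\pi_1S$ centralizes $h$.

The base orbifold group $O=\pi_1S/\langle h\rangle$ is a non-elementary free product of cyclic groups. So if $q\in\pi_1S$ has nontrivial image in $O$, some $q'$ commutes with $h$ but not with $q$. If $\Gamma'$ avoids $[q,q']$, it contains no element $qh^k$. We do this for representatives of the finitely many conjugacy classes of nontrivial torsion elements of $O$, and for the first $m$ powers of the $r$ boundary curves. Each lift of $S$ is then a product $F\times S^1$. If $F$ covers the base with degree $d$, it has Euler characteristic $d\chi(O)$ and at most $dr/m$ boundary components. Its genus is positive once $m\geq r/|\chi(O)|$.
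\end{proof}

\subsection{Cusps and their deformations}\label{sec:cusps}

On a boundary torus $T$ of a hyperbolic piece $P$, the holonomy is conjugate to $\mathrm{U}\circ\omega$ for a lattice embedding $\omega:\pi_1T\to\bbC$, unique up to scale. We call $\omega$ the \emph{cusp homomorphism}. For a basis $(m,l)$ of $\pi_1T$, the sign of $\operatorname{Im}(\omega(l)/\omega(m))$ is determined by whether the basis agrees with the boundary orientation of $T$. The two sides of a cutting torus induce opposite orientations on it. Hence:
\begin{itemize}
\item[(O1)] If both sides of a cutting torus are hyperbolic, the two cusp homomorphisms are not proportional.
\item[(O2)] For a product Seifert piece, the numbers $\omega(c_j)/\omega(h)$ coming from its hyperbolic neighbours have nonzero imaginary parts of the same sign.
\end{itemize}

We also need the deformation theorem of Thurston \cite[Chapter 5]{Thu79}, in the form given by Neumann and Zagier \cite[Section 4]{NZ85}.

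\begin{teor}\label{teor:deformation}
Let $P$ be hyperbolic with boundary tori $T_1,\ldots,T_k$, and choose bases $(m_i,l_i)$ of their fundamental groups. For $u$ near $0\in\bbC^k$ there are representations $\rho_u:\pi_1P\to\psl(2,\bbC)$, continuous in $u$, and holomorphic functions $\tau_i(u)$ with the following properties. We have $\rho_0=\hol_P$ and $\tau_i(0)=\omega_i(l_i)/\omega_i(m_i)$, where $\omega_i$ is the cusp homomorphism. If $u_i\neq0$, the restriction of $\rho_u$ to $T_i$ is conjugate to $\Delta\circ\chi$, where $\chi(m_i)=e^{u_i}$ and $\chi(l_i)=e^{u_i\tau_i(u)}$.
\end{teor}

The volume is a continuous function of the representation \cite[Appendix]{BBI21}, so $\beta_2(\rho_u)\to\vol(P)$ as $u\to0$.

\section{The Borel invariant along the geometric decomposition}\label{sec:invariant}

Here we show that only the hyperbolic pieces contribute to the invariant. We then give three ways of building cocycles from simpler ones.

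\begin{prop}\label{prop:additivity}
For every $3$-manifold $M$ and every cocycle $\sigma$ of $\pi_1M$,
$$
\beta_n(M,\sigma)=\sum_{P\textup{ hyperbolic}}\beta_n(P,\sigma|_{\pi_1P}) \ .
$$
\end{prop}

\begin{proof}
Let $\Sigma$ be a union of disjoint spheres and tori in the interior of a manifold $W$, cutting it into $W_1,\ldots,W_k$, and put $A=\partial W\cup\Sigma$. Since $\Hb^2(A)=\Hb^3(A)=0$, a class $\alpha\in\Hb^3(W)$ has a unique lift to $\Hb^3(W,A)$. This lift restricts to the lifts of $\alpha$ to $\Hb^3(W,\partial W)$ and of $\alpha|_{W_i}$ to $\Hb^3(W_i,\partial W_i)$. The classes $[W,\partial W]$ and $\sum_i[W_i,\partial W_i]$ have the same image in $\textup{H}_3(W,A)$. Hence
$$
\langle\alpha,W\rangle=\sum_i\langle\alpha|_{W_i},W_i\rangle \ .
$$
In particular capping a boundary sphere changes nothing, because a ball contributes zero.

Now cut $M$ along the spheres of the prime decomposition, the cutting tori, and the boundaries of regular neighbourhoods of the cutting Klein bottles. After capping spheres, every component other than a hyperbolic piece has zero simplicial volume.
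\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main}(1)]
Apply Theorem \ref{teor:savini} to each term in Proposition \ref{prop:additivity}. The sum is extremal exactly when all terms are extremal with the same sign.
\end{proof}

\begin{lem}\label{lem:covers}
Let $M'\to M$ be a cover of finite degree $d$, with groups $\Gamma'\leq\Gamma$.
\begin{enumerate}
\item For every cocycle $\sigma$ of $\Gamma$ we have $\beta_n(M',\sigma|_{\Gamma'})=d\,\beta_n(M,\sigma)$.
\item A cocycle $\sigma'$ over a $\Gamma'$-space $X'$ induces a cocycle $\sigma$ over a $\Gamma$-space $X$ with $\beta_n(M,\sigma)=\beta_n(M',\sigma')/d$. If $X'$ is ergodic or finite, so is $X$. The space $X$ contains $X'$ as a $\Gamma'$-invariant subset, on which $\sigma$ restricts to $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $[M',\partial M']$ maps to $d[M,\partial M]$. For (2), choose coset representatives $s_1=1,s_2,\ldots,s_d$ and let $X=\{1,\ldots,d\}\times X'$. If $\gamma s_i=s_j\gamma'$ with $\gamma'\in\Gamma'$, put $\gamma(i,x)=(j,\gamma'x)$ and $\sigma(\gamma,(i,x))=\sigma'(\gamma',x)$.

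Let $M''\to M$ be a finite regular cover factoring through $M'$. For $\gamma\in\pi_1M''$ we have $\sigma(\gamma,(i,x))=\sigma'(s_i^{-1}\gamma s_i,x)$. Conjugation by $s_i$ is induced by a deck transformation, which preserves the orientation. So $\beta_n(M'',\sigma)=\beta_n(M'',\sigma')$, and (1) gives the formula. The other claims are clear.
\end{proof}

Since $V(M')=dV(M)$, both operations preserve the ratio $\beta_n/V$.

\begin{lem}\label{lem:sums}
Let $M=N_1\#\cdots\#N_k$ and let $\sigma_j$ be a cocycle over a $\pi_1N_j$-space $X_j$. There is a cocycle of $\pi_1M$ over $\prod_jX_j$ with invariant $\sum_j\beta_n(\sigma_j)$. This space is ergodic, or finite, if all the $X_j$ are.
\end{lem}

\begin{proof}
Let each free factor $\pi_1N_j$ act on its own coordinate. The lifts of the $\sigma_j$ extend uniquely to the free product, and Proposition \ref{prop:additivity} applies.
\end{proof}

\begin{prop}\label{prop:gluing}
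Let $N$ be a good mixed manifold. For each piece $P$ let $\sigma_P$ be a $\psl(n,\bbC)$-cocycle over a $\pi_1P$-space $X_P$. Suppose that each cutting torus $T$ has a $\pi_1T$-space $Y_T$ and a representation $\rho_T$ of $\pi_1T$ such that, on both sides of $T$, the lift of $\sigma_P|_{\pi_1T}$ to $X_P\times Y_T$ is cohomologous to $\rho_T$.

Then there is a cocycle $\sigma$ over an ergodic $\pi_1N$-space whose restriction to each $\pi_1P$ is cohomologous to a lift of $\sigma_P$. If all $X_P$ and $Y_T$ are points, $\sigma$ is a representation.
\end{prop}

\begin{proof}
Write $\Gamma=\pi_1N$ as the fundamental group of a graph of groups, with a chosen maximal tree. For $\Lambda\leq\Gamma$ and a $\Lambda$-space $Y$, the coinduced $\Gamma$-space is
$$
\widehat Y=\{y:\Gamma\to Y \mid y(\lambda\gamma)=\lambda y(\gamma) \text{ for all }\lambda\in\Lambda\}\cong Y^{\Lambda\backslash\Gamma} \ ,
$$
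with the product measure and the action $(\gamma y)(\gamma')=y(\gamma'\gamma)$. Evaluation at $1$ is $\Lambda$-equivariant. Put $X=\prod_P\widehat X_P\times\prod_T\widehat Y_T$. Its independent coordinates are indexed by a $\Gamma$-set with infinite orbits, since vertex and edge groups have infinite index. Any finite set of coordinates can therefore be moved off itself, and $X$ is ergodic. We lift each $\sigma_P$ to $X$ by evaluation at $1$.

Consider a cutting torus $T$ with sides $P$ and $Q$. Let $A\leq\pi_1P$ be its group and $t$ its stable letter, so that $tAt^{-1}\leq\pi_1Q$, with $t=1$ on the maximal tree. Evaluating the $Y_T$-coordinate at $1$, the $X_P$-coordinate at $1$ and the $X_Q$-coordinate at $t$ gives $A$-equivariant measure preserving maps from $X$ to $X_P\times Y_T$ and to $X_Q\times Y_T$. So the two cocycles $\sigma_P(a,x)$ and $\sigma_Q(tat^{-1},tx)$ of $A$ are cohomologous to $\rho_T$, and hence to each other.

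Moving outwards along the maximal tree, replace each vertex cocycle by a cohomologous one, so that the two cocycles agree on every edge of the tree. For each remaining edge choose $f$ with
$$
\sigma_Q(tat^{-1},tx)f(x)=f(ax)\sigma_P(a,x) \qquad (a\in A) \ ,
$$
and set $\sigma(t,x)=f(x)$. These equations are the cocycle identities for the defining relations of $\Gamma$, so they define $\sigma$. If all the given spaces are points, so is $X$.
\end{proof}

\section{The values of the Borel invariant}\label{sec:values}

In this section we fill the interior of the interval. It is enough to take $n=2$, since we can then compose with $\pi_n$. We treat hyperbolic manifolds first, borrowing the flexibility of a cusped lattice.

\begin{prop}\label{prop:hyperbolic}
Let $N$ be hyperbolic of finite volume. Every number in $[-\vol(N),\vol(N)]$ is the invariant $\beta_2$ of a cocycle over an ergodic $\pi_1N$-space.
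\end{prop}

\begin{proof}
Put $G=\psl(2,\bbC)$, regard $\Gamma=\pi_1N$ as a lattice in $G$, and let $\Lambda\leq G$ be the figure eight knot group, of covolume $2\nu_3$. The gluing equation of its two ideal tetrahedra is $z(z-1)w(w-1)=1$ \cite[Chapter 4]{Thu79}. Each solution defines a representation $\rho:\Lambda\to G$, and $\beta_2(\rho)$ is the sum of the signed volumes of the ideal tetrahedra with parameters $z$ and $w$ \cite[Section 2]{BBI18}. The solutions form an irreducible, hence connected, curve which contains the points $z=w=e^{\pm i\pi/3}$. So $\beta_2(\rho)/2\nu_3$ takes every value $s\in[-1,1]$.

Let $\Gamma$ act on $X=\Lambda\backslash G$ by $\gamma\cdot\Lambda g=\Lambda g\gamma^{-1}$. This action is ergodic by Moore's theorem \cite[Chapter 2]{Zim84}. Choose a Borel map $p:G\to\Lambda$ with $p(\lambda g)=\lambda p(g)$ and put
$$
\sigma(\gamma,\Lambda g)=\rho\big(p(g\gamma^{-1})^{-1}p(g)\big) \ .
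$$
This is a cocycle. By the invariance of $\psi$, the cochain \eqref{eq:pullback} is the restriction to $\Gamma^4$ of the continuous function
$$
(g_0,\ldots,g_3)\mapsto\int_{\Lambda\backslash G}\psi\big(\rho(p(gg_0)),\ldots,\rho(p(gg_3))\big)\,d\mu(\Lambda g) \ .
$$
This function represents the transfer of $\rho^*\beta_b(2)$ from $\Lambda$ to $G$ \cite[Section 8.6]{Mon01}. That transfer equals $s\beta_b(2)$ (see \cite{BBI18}, or the proof of \cite[Proposition 1.2]{Sav19}). Thus $\sigma^*\beta_b(2)=s\,\hol_N^*\beta_b(2)$, and $\beta_2(\sigma)=s\vol(N)$.
\end{proof}

\begin{prop}\label{prop:mixed}
Let $N$ be mixed. Every number in $(-V(N),V(N))$ is the invariant $\beta_2$ of a cocycle over an ergodic $\pi_1N$-space.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:good} and \ref{lem:covers} we may assume that $N$ is good. Choose a basis $(m,l)$ on each cutting torus and each component of $\partial N$. On a torus between a hyperbolic and a Seifert piece, take $m$ to be the fibre. Apply Theorem \ref{teor:deformation} to all hyperbolic pieces at once, so that $u$ has one coordinate for each of their boundary tori. For small $\delta>0$ we impose the following equations.
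\begin{itemize}
\item On a component of $\partial N$: $u_T=0$.
\item On a torus with a Seifert piece on the other side: $u_T=i\delta$.
\item On a torus with two hyperbolic sides, with coordinates $u',u''$:
$$
u'-u''=i\delta \ , \qquad u'\tau'(u)-u''\tau''(u)=0 \ .
$$
\end{itemize}
The differential of the left hand sides at $u=0$ is block diagonal. Its $2\times2$ blocks have determinant $\tau'(0)-\tau''(0)$, which is nonzero by (O1). So there is a solution $u(\delta)$ tending to $0$ with $\delta$. In the last system neither $u'$ nor $u''$ vanishes: otherwise the second equation would force both to vanish, against the first.

Each hyperbolic piece $P$ thus has a representation $\rho_P$ which is conjugate to some $\Delta\circ\chi$ on each of its cutting tori. The modulus $|\chi|$ is trivial on the fibre of a Seifert neighbour, and two hyperbolic sides of a torus have the same modulus. Put $\rho_T=\Delta\circ|\chi|$ on these tori, and let $\rho_T$ be trivial on the remaining cutting tori and on $\partial N$.

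On a Seifert piece, $\rho_{T_j}(h)=1$ and $\rho_{T_j}(c_j)=\Delta(w_j)$ with $w_j>0$. These extend to a representation $\sigma_S$ of the group \eqref{eq:presentation}. Indeed, send $a_1$ to $\Delta(\sqrt{w_1\cdots w_r})$, send $b_1$ to $z\mapsto1/z$, and send the other $a_i,b_i$ to $1$.

Now fix $s\in[-1,1]$. For hyperbolic $P$ let $X_P=\{+,-\}$, with the trivial action and masses $(1\pm s)/2$. Let $\sigma_P$ equal $\rho_P$ on $+$ and $\overline{\rho_P}$ on $-$. On a cutting torus $T$ of $P$ it is cohomologous to the cocycle equal to $\Delta\circ\chi$ on $+$ and to $\Delta\circ\overline\chi$ on $-$. Let $\pi_1T$ rotate the unit circle through the character $\chi/|\chi|$. Over the product of $X_P$ with this circle, the map $f(\pm,y)=\Delta(y^{\pm1})$ twists the latter cocycle into $\rho_T$.

Take $Y_T$ to be the product of these circles over the hyperbolic sides of $T$. Propositions \ref{prop:gluing} and \ref{prop:additivity} give a cocycle over an ergodic space with invariant $s\sum_P\beta_2(\rho_P)$. The sum tends to $V(N)$ as $\delta\to0$, and $s\in[-1,1]$ is arbitrary.
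\end{proof}

\section{Existence of maximal cocycles}\label{sec:existence}

On the hyperbolic pieces a maximal cocycle is prescribed, so the problem is to extend it over the Seifert pieces. The next proposition is where cocycles and representations behave differently.

\begin{prop}\label{prop:seifert}
Let $S$ be a Seifert piece of a good manifold and let $t_1,\ldots,t_r\in\bbC$. Define $\omega_j:\pi_1T_j\to\bbC$ by $\omega_j(h)=1$ and $\omega_j(c_j)=t_j$.
\begin{enumerate}
\item If $\sum_jt_j=0$, some homomorphism $\pi_1S\to\bbC$ restricts to every $\omega_j$.
\item Suppose that $\rho:\pi_1S\to\psl(n,\bbC)$ is a representation whose restriction to each $T_j$ is cohomologous to $e_{\omega_j}$ over some space. Then $\sum_jt_j=0$.
\item For arbitrary $t_j$, there is a cocycle $\alpha:\pi_1S\times X\to\bbC$, over some $\pi_1S$-space, which restricts to every $\omega_j$.
\end{enumerate}
\end{prop}

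\begin{proof}
Part (1) is immediate from \eqref{eq:presentation}.

In (2), Lemma \ref{lem:unipotent} shows that $\rho|_{\pi_1T_j}$ is conjugate to $e_{\omega_j}$. Hence $\rho(h)=\exp E'$ for a unique regular nilpotent $E'$, and $\rho(c_j)=\exp(t_jE')$ for all $j$. The image of $\rho$ centralizes $\rho(h)$, so it is abelian. The relation in \eqref{eq:presentation} then gives $\exp(\sum_jt_jE')=1$, that is, $\sum_jt_j=0$.

For (3), let $X$ be an essentially free ergodic space for $\bbZ^2=\langle a,b\rangle$. We claim that there are measurable $f_1,f_2:X\to\bbZ$ with
\begin{equation}\label{eq:curl}
f_2(ax)+f_1(x)-f_1(bx)-f_2(x)=1 \ .
\end{equation}
By Dye's theorem \cite{Dye63}, the orbits of $\bbZ^2$ are those of a single aperiodic automorphism $\theta$. A cocycle of the orbit relation is freely determined by its values on the pairs $(x,\theta x)$, so it lifts along any surjection of countable groups. Consider the Heisenberg group, generated by $\tilde a,\tilde b$ and a central element $z$ with $\tilde a\tilde b=z\tilde b\tilde a$, and lift to it the cocycle $(v,x)\mapsto v\in\bbZ^2$. The lift takes values $\tilde az^{f_1(x)}$ at $(a,x)$ and $\tilde bz^{f_2(x)}$ at $(b,x)$. The cocycle identity for $ab=ba$ reads
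$$
\tilde a\tilde b\,z^{f_1(bx)+f_2(x)}=\tilde b\tilde a\,z^{f_2(ax)+f_1(x)} \ ,
$$
which is \eqref{eq:curl}.

Let $\pi_1S$ act on $X$ through $a_1\mapsto a$ and $b_1\mapsto b$, with the other generators acting trivially. Put $s=\sum_jt_j$, and define a cocycle on the free group over the generators by
$$
\alpha(a_1,x)=-sf_1(x) \ , \quad \alpha(b_1,x)=-sf_2(x) \ , \quad \alpha(c_j,x)=t_j \ , \quad \alpha(h,x)=1 \ ,
$$
and by zero on the other $a_i,b_i$. By \eqref{eq:curl}, $\alpha(a_1b_1,x)-\alpha(b_1a_1,x)=s$. Since $a_1b_1=[a_1,b_1]b_1a_1$, this says that $\alpha([a_1,b_1],\cdot)=s=\alpha(c_1\cdots c_r,\cdot)$. The commutation relations with $h$ hold as well, so $\alpha$ descends to $\pi_1S$.
\end{proof}

Note that $f_1$ and $f_2$ cannot both be integrable, as one sees by integrating \eqref{eq:curl}.

We now derive the two obstructions.

\begin{prop}\label{prop:obstruction}
Let $V(M)>0$ and let $\sigma$ be a maximal cocycle over $X$. Then \textup{(H)} holds. If $X$ is finite, \textup{(S)} holds too.
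\end{prop}

\begin{proof}
After complex conjugation we may assume that $\beta_n(\sigma)>0$. The restriction of $\sigma$ to a mixed summand is maximal, and so is its restriction to a good finite cover $N$ of that summand. It suffices to check the conditions for $N$. By Theorem \ref{teor:main}(1), on a boundary torus of a hyperbolic piece $\sigma$ is cohomologous to $e_\omega$, where $\omega$ is the cusp homomorphism.

If a cutting torus had two hyperbolic sides, the two cusp homomorphisms would be proportional by Lemma \ref{lem:unipotent}. This contradicts (O1).

If $X$ is finite, choose $N$ so that $\pi_1N$ acts trivially on $X$. Then $\beta_n(N,\sigma)$ is an average of invariants of representations, so one of them, $\rho$, attains the upper bound. Suppose that a Seifert piece had hyperbolic neighbours across all its boundary tori, with cusp homomorphisms $\omega_j$ normalized by $\omega_j(h)=1$. Proposition \ref{prop:seifert}(2) applied to $\rho$ would give $\sum_j\omega_j(c_j)=0$, which contradicts (O2).
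\end{proof}

For the converse, let $N$ be a good mixed manifold satisfying (H). It has at least one Seifert piece. To each boundary torus $T_j$ of each Seifert piece we attach a number $t_j$, as follows.
\begin{itemize}
\item If the neighbour is hyperbolic, with cusp homomorphism $\omega$, then $t_j=\omega(c_j)/\omega(h)$.
\item If $T_j\subset\partial N$, then $t_j$ is arbitrary.
\item Suppose that the torus $T$ has two Seifert sides, with bases $(c,h)$ and $(c',h')$. The fibres form a rational basis, so $c=ph+qh'$ and $c'=p'h'+q'h$ with rational coefficients and $qq'\neq0$. Choose $x_T\in\bbC^*$ and define $\omega$ by $\omega(h)=1$ and $\omega(h')=x_T$. The two sides receive the numbers
\begin{equation}\label{eq:slopes}
t=\frac{\omega(c)}{\omega(h)}=p+qx_T \ , \qquad t'=\frac{\omega(c')}{\omega(h')}=p'+\frac{q'}{x_T} \ .
\end{equation}
\end{itemize}
We call such a choice a \emph{system of slopes}. It determines homomorphisms $\omega_j$ as in Proposition \ref{prop:seifert}. On every cutting torus the homomorphisms coming from the two sides are proportional, so the associated unipotent representations are conjugate.

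\begin{prop}\label{prop:existence}
Let $N$ be a good mixed manifold satisfying \textup{(H)}. For every system of slopes there is a maximal cocycle, over an ergodic space, which is cohomologous to $e_{\omega_j}$ on each boundary torus $T_j$ of each Seifert piece. If $\sum_jt_j=0$ for every Seifert piece, it can be taken to be a representation.
\end{prop}

\begin{proof}
Use $\pi_n\circ\hol_P$ on the hyperbolic pieces. On the Seifert pieces use $\exp(\alpha E)$, with $\alpha$ given by Proposition \ref{prop:seifert}(3), or by Proposition \ref{prop:seifert}(1) when the sums vanish. Proposition \ref{prop:gluing} applies with every $Y_T$ a point, and the result is maximal by Proposition \ref{prop:additivity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main}(2)]
Multiplying an ergodic space by the Bernoulli shift of the infinite group $\Gamma$ makes it essentially free, keeps it ergodic and does not change the invariant. So freeness can be ignored.

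By Propositions \ref{prop:hyperbolic} and \ref{prop:mixed}, the whole open interval is realized for each hyperbolic or mixed summand. Lemma \ref{lem:sums}, with the trivial representation on the other summands, gives the open interval for $M$.

If (H) fails, Proposition \ref{prop:obstruction} excludes the endpoints. If (H) holds, each mixed summand attains its upper bound over an ergodic space, by Lemma \ref{lem:good}, Proposition \ref{prop:existence} and Lemma \ref{lem:covers}. Hyperbolic summands attain it on $\pi_n\circ\hol$. Lemma \ref{lem:sums} gives the upper endpoint for $M$, and complex conjugation gives the lower one.
\end{proof}

To obtain representations we have to make all the sums $\sum_jt_j$ vanish. This becomes possible once the tori between Seifert pieces come in parallel copies.

\begin{prop}\label{prop:virtual}
A good mixed manifold $N$ satisfying \textup{(H)} and \textup{(S)} has a fourfold cover with a maximal representation.
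\end{prop}

\begin{proof}
Define a homomorphism $\pi_1N\to\bbZ/4$ by sending the generator $a_1$ of every Seifert piece to $1$. Send to $0$ all other generators in \eqref{eq:presentation}, the groups of the hyperbolic pieces and the stable letters. This is consistent, because all edge groups are sent to $0$. In the associated cover $N'$ each Seifert piece has connected preimage and each cutting torus has four lifts. So the tori of $N'$ with two Seifert sides come in groups of four, with the same pieces on their two sides. Split each group into two pairs.

Let $T,\widetilde T$ be such a pair. Apart from the constants $p,p'$ in \eqref{eq:slopes}, it contributes to the sums on its two sides the numbers
$$
A=qx_T+\tilde qx_{\widetilde T} \ , \qquad B=\frac{q'}{x_T}+\frac{\tilde q'}{x_{\widetilde T}} \ .
$$
We claim that $A,B\in\bbC^*$ can be prescribed arbitrarily. Put $y=qx_T$, so that $\tilde qx_{\widetilde T}=A-y$. The second equation becomes
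$$
By(A-y)=qq'(A-y)+\tilde q\tilde q'y \ .
$$
This quadratic equation has a root. Neither $0$ nor $A$ is a root, because $qq'A\neq0$ and $\tilde q\tilde q'A\neq0$. This proves the claim.

A Seifert piece of $N'$ with a Seifert neighbour therefore receives at least two nonzero contributions, which can be chosen freely and independently of those of all other pieces. Every complex number is a sum of any prescribed number $k\geq2$ of nonzero numbers, so we can arrange $\sum_jt_j=0$ for this piece. By (S), every other Seifert piece has a torus in $\partial N'$, and we use the free number $t_j$ there. Proposition \ref{prop:existence} now gives the representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:virtual}]
Lemma \ref{lem:covers}(2) shows that (1) implies (2). For the converse, restrict to the kernel of the action, where the invariant is an average of invariants of representations. Proposition \ref{prop:obstruction} shows that (2) implies (3).

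Assume (3). By Lemma \ref{lem:good}, Proposition \ref{prop:virtual} and Lemma \ref{lem:covers}(2), every mixed summand attains its upper bound over a finite space. Hyperbolic summands attain it over a point. Lemma \ref{lem:sums} gives (2).
\end{proof}

\section{Rigidity of maximal cocycles}\label{sec:rigidity}

We finish by deciding when maximality forces a cocycle to come from a representation.

\begin{proof}[Proof of Theorem \ref{teor:rigidity}(1)]
By Theorem \ref{teor:main}(1) we may assume that $M$ is mixed. Then $\Gamma=\pi_1M$ is torsion-free, so every nontrivial element acts on $X$ as a mixing transformation. Cut $M$ along the cutting tori and the boundaries of regular neighbourhoods of the cutting Klein bottles, and let $\Gamma$ act on the associated Bass--Serre tree. The restriction of $\sigma$ to the stabilizer of any hyperbolic vertex is trivializable. After twisting, we may assume that $\sigma$ is independent of $x$ on one such stabilizer.

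Let $\Gamma_0$ be the subgroup of all $\gamma$ for which $\sigma(\gamma,\cdot)$ is constant. We have
\begin{equation}\label{eq:propagation}
a\neq1 \ , \quad a\in\Gamma_0 \ , \quad \gamma a\gamma^{-1}\in\Gamma_0 \quad\Longrightarrow\quad \gamma\in\Gamma_0 \ .
\end{equation}
Indeed $\sigma(\gamma,ax)=\sigma(\gamma a\gamma^{-1})\sigma(\gamma,x)\sigma(a)^{-1}$, and Lemma \ref{lem:recurrence}(3) applies.

Suppose that $\Gamma_0$ contains the stabilizer $A$ of an edge, and let $\Gamma_v$ be the stabilizer of one of its endpoints. We show that $\Gamma_v\leq\Gamma_0$. If $v$ is a Seifert or Klein bottle vertex, $A$ contains a nontrivial normal subgroup of $\Gamma_v$, namely the fibre subgroup or $A$ itself. Then \eqref{eq:propagation} gives the claim. If $v$ is hyperbolic, write $\sigma(\gamma,x)=f(\gamma x)\rho(\gamma)f(x)^{-1}$ on $\Gamma_v$, with $\rho$ a representation. For $1\neq a\in A$ we get $f(ax)=\sigma(a)f(x)\rho(a)^{-1}$. So $f$ is constant by Lemma \ref{lem:recurrence}(3), and again $\Gamma_v\leq\Gamma_0$.

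Since the tree is connected, $\Gamma_0$ contains all vertex stabilizers. These are permuted by conjugation, so \eqref{eq:propagation} gives $\Gamma_0=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:rigidity}(2)]
The manifold $M$ is mixed, and it satisfies (H) by Proposition \ref{prop:obstruction}. Let $N$ be a good finite cover and $S$ one of its Seifert pieces. There is a system of slopes with $\sum_jt_j\neq0$ for $S$. Indeed, if $S$ has hyperbolic neighbours across all its boundary tori, this follows from (O2). Otherwise the sum is a nonconstant function of the free parameters.

Let $\sigma'$ be the maximal cocycle given by Proposition \ref{prop:existence} for this system. Induce it to $\pi_1M$ by Lemma \ref{lem:covers}, and lift the result to the product with a Bernoulli shift. We obtain a maximal cocycle $\sigma$ over an essentially free ergodic space. If $\sigma$ were cohomologous to a representation $\rho$, then a lift of $\sigma'$ would be cohomologous to $\rho|_{\pi_1N}$. On each boundary torus $T_j$ of $S$, the representation $\rho$ would then be cohomologous to $e_{\omega_j}$. Proposition \ref{prop:seifert}(2) would give $\sum_jt_j=0$, a contradiction.
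\end{proof}

We end with two questions that are not settled here. Theorem \ref{teor:main}(2) lets the $\Gamma$-space vary. Theorems \ref{teor:virtual} and \ref{teor:rigidity} show that the set of values does depend on the space, and we do not determine it for a prescribed action, such as a Bernoulli shift of a closed hyperbolic $3$-manifold group. We have also kept the target $\psl(n,\bbC)$. We do not obtain the optimal constant for an arbitrary complex simple target, a problem tied to the Gromov norms discussed in \cite[Section 8]{DM23}.

\end{document}
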